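\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{A short proof of the scaling limit for the longest cycle in a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_{c,n}$ be the length of a longest cycle in $G_{n,c/n}$. For large constant $c$, Anastos and Frieze gave an asymptotic formula for $L_{c,n}$ in terms of path packings in the 2-core, and proved that $L_{c,n}/n$ converges a.s.\ to a constant $f(c)$. We give a short, self-contained proof of both results. It uses one flow, one round of sprinkling and inclusion-exclusion. It also yields an explicit formula for every polynomial $p_j$ in the expansion $f(c)=1-\sum_{j\ge1}p_j(c)e^{-jc}$.
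\end{abstract}

\section{Introduction}
How many vertices of a sparse random graph can be placed on one cycle? Write $L(G)$ for the length of a longest cycle of $G$, and let $L_{c,n}=L(G_{n,c/n})$ with $c$ constant. Answering a question of Erd\H{o}s \cite{Erdos}, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that $L_{c,n}$ is w.h.p.\ linear in $n$ when $c>1$; see also Fernandez de la Vega \cite{Vega}. For large $c$, work of Bollob\'as \cite{Bol}, Bollob\'as, Fenner and Frieze \cite{BFF} and Frieze \cite{Frieze} showed that a longest cycle misses a proportion of about $ce^{-c}$ of the vertices.

Anastos and Frieze \cite{AF} then proved that $L_{c,n}/n$ has a limit when $c$ is large. They find a Hamilton cycle through a prescribed matching in a conditioned random graph, using P\'osa rotations and an edge coloring argument, and then count neighborhoods in a model of the 2-core. Anastos \cite{A} reached $c\ge20$ with a different Hamiltonicity theorem and a local approximation argument, and a central limit theorem in that range followed in \cite{AEKP}. Recently Bai, Wu and Yan \cite{BWY} established the limit for every $c$. They pass to weighted matchings in an auxiliary graph, prove decay of correlations, and analyze a recursion on the Poisson tree.

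Our aim is a simpler proof of the results of \cite{AF}, in their original range of large $c$. It needs no Hamiltonicity theorem, no conditioned random graph and no local limit theory. To state the results we recall the construction from \cite{AF}. For a set $A$ of vertices, $N[A]$ consists of $A$ and all its neighbors.

\medskip
\noindent{\bf Construction of $S(H)$.} Given a graph $H$, start with $S=\emptyset$. As long as some vertex $v$, not chosen before, has at most two neighbors outside $S$, choose $v$ and add $N[v]$ to $S$. Call the final set $S(H)$, and put $B(H)=V(H)\setminus S(H)$.

\medskip
\noindent{\bf Notation.} For a component $K$ of $H[S(H)]$, let $\phi(K)$ be the least number of vertices of $K$ missed by a family of vertex disjoint paths in $K$ all of whose ends have a neighbor in $B(H)$. A single vertex counts as a path. Let $C_2$ be the 2-core of $G_{n,c/n}$, let $\Gamma_L$ be the subgraph induced by $S(C_2)$, and let $\cT$ be the set of tree components of $\Gamma_L$.\footnote{In \cite{AF}, $C_2$ is restricted to the giant component. W.h.p.\ this only removes isolated cycles with $o(n)$ vertices in all, and so leaves $\cT$ unchanged. Cases a and b of the construction there are our steps with $v\in S$ and $v\notin S$.} We write $x\approx y$ for $x=(1+o(1))y$ as $n\to\infty$.

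\begin{theorem}\label{th1}
If $c$ is a sufficiently large constant, then w.h.p.
\[
L_{c,n}\approx|V(C_2)|-\sum_{T\in\cT}\phi(T).
\]
\end{theorem}

\begin{corollary}\label{cor}
For large $c$, w.h.p.\ $L_{c,n}\approx\bigl(1-(c+1)e^{-c}-c^2e^{-2c}+O(c^6e^{-3c})\bigr)n$.
\end{corollary}

\begin{theorem}\label{limit}
Let $p_1,p_2,\ldots$ be the polynomials defined in \eqref{pj} below. If $c$ is a sufficiently large constant, then the series
\[
f(c)=1-\sum_{j\ge1}p_j(c)e^{-jc}
\]
converges absolutely, and
\begin{enumerate}[(a)]
\item $\E L_{c,n}/n\to f(c)$;
\item $L_{c,n}/n\to f(c)$ a.s., however the graphs for different $n$ are coupled.
\end{enumerate}
The same holds for the length of a longest path.
\end{theorem}

The construction gives an immediate upper bound on $L_{c,n}$. A flow shows that this many vertices can be covered by $o(n)$ disjoint paths, and $o(n)$ extra random edges join most of these into a cycle. The extra edges cost nothing, because inclusion-exclusion shows that the mean of the upper bound is $f(c)n+o(n)$ for \emph{every} edge probability $p\approx c/n$.

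The construction and the upper bound are due to Anastos and Frieze \cite{AF}; the set $B(H)$ is called the strong 3-core in \cite{A}. The plan of finding a factor by a Hall-type condition and merging it by sprinkling is that of Krivelevich, Lubetzky and Sudakov \cite{KLS} for random digraphs. The depth-first search argument is from Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. Comparing the longest cycle with a Lipschitz packing parameter through sprinkling is also the starting point of \cite{BWY}. The inclusion-exclusion is the classical device behind cluster expansions. From the literature we use only the integral max-flow min-cut theorem, Cayley's formula, and the inequalities of Chernoff and Azuma (see, e.g., \cite{FK} for these inequalities).

\subsection{Structure of $\Gamma_L$}
Throughout, $c$ is large, $n$ is large in terms of $c$, and $G=G_{n,p}$ on $V=[n]$. Until Section \ref{finish} we assume only that $np\to c$; in particular $c/2\le np\le2c$. Put
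\[
\gamma=c^{-5},\qquad\tau=2n/\sqrt{\log n}.
\]

\begin{lemma}\label{typical}
W.h.p.\ $G$ has the following properties.
\begin{enumerate}[\bf P1]
\item Every set of $s$ vertices, $1\le s\le6\gamma n$, spans fewer than $4s/3$ edges.
\item If $|X|\ge\gamma n$ and $|Y|\le\min\{3|X|,2n/3\}$, then some vertex of $X$ has at least two neighbors outside $Y$.
\item There are at most $\tau$ cycles in any family of vertex disjoint cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
With $m=\lceil4s/3\rceil$, the probability that P1 fails for a given $s$ is at most
\[
\binom ns\Bigl(\frac{es^2p}{2m}\Bigr)^m\le\Bigl(\frac{en}{s}\Bigr)^s\Bigl(\frac{3cs}{n}\Bigr)^{4s/3}=\Bigl(e(3c)^{4/3}(s/n)^{1/3}\Bigr)^s.
\]
This is at most $2^{-s}$, and tends to zero for fixed $s$. So the sum over $s$ is $o(1)$.

For P2, fix $X$ and $Y$ and let $s=|X|$. At least $s(n/3-1)/2\ge sn/7$ pairs have one vertex in $X$ and the other outside $Y$. The number $Z$ of edges among them is binomial with mean at least $cs/14$. Failure implies $Z\le s$, which has probability at most $e^{-cs/112}$ by the Chernoff bound $\Pr(Z\le\E Z/2)\le e^{-\E Z/8}$. Since $Y$ is a union of three sets of size at most $s$, there are at most $(en/s)^{4s}$ choices for $X,Y$. Finally $\sum_{s\ge\gamma n}(e/\gamma)^{4s}e^{-cs/112}=o(1)$.

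The expected number of cycles of length at most $\sqrt{\log n}$ is at most $\sum_{i\le\sqrt{\log n}}(2c)^i=n^{o(1)}$. At most $\tau/2$ longer cycles can be disjoint, so P3 follows from Markov's inequality.
\end{proof}

Call a set $A$ of vertices of a graph $H$ \emph{admissible} if it has an ordering $v_1,\ldots,v_j$ in which each $v_i$ has at most two neighbors outside $N[\{v_1,\ldots,v_{i-1}\}]$. Then $|N[A]|\le3|A|$, and initial segments of the ordering are admissible too. Concatenating orderings shows that a union of admissible sets is admissible. Hence every set $A$ has a largest admissible subset $A^\circ$. Also, if $N[A_1]\cap N[A_2]=\emptyset$, then $(A_1\cup A_2)^\circ=A_1^\circ\cup A_2^\circ$.

The vertices chosen in the construction form an admissible set. It is all of $V(H)^\circ$, since otherwise the first unchosen vertex in the ordering of $V(H)^\circ$ could still be chosen. So $S(H)=N[V(H)^\circ]$, whatever the order of the steps. By the stopping rule,
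\begin{equation}\label{three}
\text{every vertex of $H$ in or adjacent to $B(H)$ has at least three neighbors in $B(H)$.}
\end{equation}

We apply the construction both to $G$ and to its 2-core $C_2$. By \eqref{three}, $B(G)$ lies in $C_2$. Moreover no step of the construction on $C_2$ can be the first to take a vertex of $B(G)$, since the chosen vertex would have three neighbors outside $S$. Thus $S(C_2)\subseteq S(G)$. If P2 holds, there is no admissible set $X$ of size $\lceil\gamma n\rceil$ in $G$, as we see by taking $Y=N[X]$. So P2 gives
\begin{equation}\label{big}
|V\setminus B(H)|\le3\gamma n\qquad\text{for }H\in\{G,C_2\}.
\end{equation}

A \emph{cluster} is a nonempty admissible set $A$ of $G$ for which $G[N[A]]$ is connected. For example, each component $K$ of $G[S(G)]$ has vertex set $N[A]$, where $A$ is the cluster $V^\circ\cap V(K)$.

\begin{lemma}\label{clusters}
The number $Z_j$ of clusters of size $j$ satisfies $\E Z_j\le ne^{-cj/30}$ for all $j\ge1$.
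\end{lemma}
\begin{proof}
Let $A$ be such a cluster and let $A'$ consist of its first $\lceil j/6\rceil$ vertices. Then $N[A]$ is spanned by a tree on $s\le3j$ vertices, and $|N[A']|\le n/2+3$. So there are at least $jn/13$ pairs between $A'$ and $V\setminus N[A']$, and none is an edge. Choosing the tree and then its subsets $A$, $A'$, $N[A']$, we get
\[
\E Z_j\le\sum_{s\le3j}\binom ns s^{s-2}8^sp^{s-1}(1-p)^{jn/13}\le n\sum_{s\le3j}(16ec)^se^{-cj/26}\le ne^{-cj/30}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th1}}
For $H\in\{G,C_2\}$ let
\[
U(H)=|V(H)|-\sum_K\phi(K),
\]
where the sum is over all components $K$ of $H[S(H)]$. Note that $U(H)\ge|B(H)|$. If P2 holds, then
\begin{equation}\label{upper}
L(G)\le U(H).
\end{equation}
Indeed, every cycle of $G$ lies in $H$. A cycle that meets $B(H)$ intersects each $K$ in paths whose ends have neighbors in $B(H)$, so it misses at least $\phi(K)$ vertices of $K$. By \eqref{big}, any other cycle has at most $3\gamma n\le|B(H)|$ vertices.

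For the lower bound, put
\[
\ell=\lceil\log\log n\rceil,\qquad k=\ell^6,\qquad q=\frac1{\ell n},
\]
so that $k\tau=o(n)$. Let $\Lambda(G)$ be the largest number of vertices covered by disjoint paths of $G$ with exactly $k$ vertices each. Cutting a path or cycle into such pieces discards fewer than $k$ vertices. In particular $L(G)\le\Lambda(G)+k$.

\subsection{Covering by few paths}
\begin{lemma}\label{cover}
If $G$ satisfies {\rm P1--P3} and $H\in\{G,C_2\}$, then $\Lambda(G)\ge U(H)-2k\tau$.
\end{lemma}
\begin{proof}
Write $B=B(H)$. Let $\cQ$ consist of an optimal family of paths for each component $K$, together with the vertices of $B$ as one-vertex paths. It covers $U(H)$ vertices. Let $D\supseteq B$ be the set of ends of these paths. For $v\in D$ let $b(v)\in\{1,2\}$ be two minus the degree of $v$ in $\cQ$. We look for $b(v)$ further edges at almost every $v\in D$.

Let $e(X,Y)$ count the adjacent ordered pairs in $X\times Y$. We claim that
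\begin{equation}\label{hall}
2|X|-2|Y|\le e(X,B\setminus Y)\qquad\text{for all disjoint $X\subseteq D$ and $Y\subseteq B$.}
\end{equation}
Take a counterexample with $X$ minimal. Then $|Y|<|X|$. Each vertex of $X$ has at most one neighbor in $B\setminus Y$, or we could delete it from $X$. By \eqref{three} it has at least three neighbors in $B$. Therefore
\[
e(X,Y)\ge2|X|\qquad\text{and}\qquad e(X,Y)\ge3|X|-e(X,B\setminus Y)>|X|+2|Y|.
\]
Adding the first inequality to twice the second gives $3e(X,Y)>4|X\cup Y|$. By P1 we have $|X\cup Y|>6\gamma n$, so $|X|>3\gamma n$. By \eqref{big}, the set $Y'=Y\cup(V\setminus B)$ has size at most $2|X|$, and at most $n/2+3\gamma n\le2n/3$. But no vertex of $X$ has two neighbors outside $Y'$. This contradicts P2 and proves \eqref{hall}.

Let $J$ be the graph on $D$ formed by the edges of $G[D]$ that meet $B$. None of them is used by $\cQ$. Form a network with two copies $v',v''$ of each $v\in D$. It has arcs of capacity $b(v)$ from the source to $v'$ and from $v''$ to the sink, and arcs $u'v''$ and $v'u''$ of capacity one for each edge $uv$ of $J$. By the max-flow min-cut theorem, it has an integral flow of value $b(D)=\sum_{v\in D}b(v)$ provided that
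\[
b(X)-b(Y)\le e_J(X,D\setminus Y)\qquad\text{for all }X,Y\subseteq D.
\]
Deleting $I=X\cap Y$ from both sets preserves the left side, and changes the right side by $e_J(X\setminus I,I)-e_J(I,D\setminus Y)\le0$. So it is enough to consider disjoint sets. For these, the inequality follows from \eqref{hall} applied to $X$ and $Y\cap B$.

Give each edge of $J$ the average of the flows on its two arcs. These weights lie in $\{0,\frac12,1\}$ and sum to $b(v)$ at $v$. Hence the edges of weight $\frac12$ form a graph with even degrees. Each nontrivial component of it contains a cycle, so by P3 there are at most $\tau$ of them. Take an Euler tour of each and select its second, fourth, \ldots\ edges. Select also all edges of weight one. Every $v\in D$ now meets $b(v)$ selected edges, except that the starting vertex of a tour of odd length meets $b(v)-1$.

Adding the selected edges to $\cQ$ gives a subgraph of $G$ on $U(H)$ vertices, in which at most $\tau$ vertices have degree one and all others have degree two. It consists of at most $\tau/2$ paths and, by P3, at most $\tau$ cycles. Cut each of them into paths on $k$ vertices.
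\end{proof}

\subsection{Joining the paths}
\begin{lemma}\label{join}
For any fixed graph $G_0$ on $V$, with probability $1-O(n^{-2})$,
\[
L(G_0\cup G_{n,q})\ge\Lambda(G_0)-7n/\ell.
\]
\end{lemma}
\begin{proof}
Take $m=\Lambda(G_0)/k$ disjoint paths on $k$ vertices and let $h=\lceil n/\ell^7\rceil$. We may assume that $m>4h$, as otherwise the bound is trivial. Orient each path, and call its first $\ell^5$ vertices its entrance and its last $\ell^5$ vertices its exit. Define a digraph on the paths, with an arc from $P$ to $P'\ne P$ if $G_{n,q}$ has an edge between the exit of $P$ and the entrance of $P'$. The probability that there are two disjoint sets of $h$ paths with no arc from the first to the second is at most
\[
4^m(1-q)^{(h\ell^5)^2}\le4^{n/\ell^6}e^{-n/\ell^5}=O(n^{-2}).
\]

Suppose there are no such sets, and run depth-first search on the digraph. Each step moves one vertex from the unvisited set to the stack, or from the stack to the finished set. The stack is always a directed path, and no arc goes from a finished vertex to an unvisited one. At some moment the finished and unvisited sets have equal size, necessarily less than $h$. The stack then has more than $m-2h$ vertices. An arc from its last $h$ vertices to its first $h$ closes a directed cycle with more than $m-4h$ vertices. Traversing the corresponding paths from entrance to exit gives a cycle in $G_0\cup G_{n,q}$ of length at least
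\[
(m-4h)(k-2\ell^5)\ge mk-4hk-2m\ell^5\ge\Lambda(G_0)-7n/\ell.\qedhere
\]
\end{proof}

\subsection{The mean of $U(G)$}
For $A\subseteq V$, let $\mu(A)$ be the least number of vertices of $A$ missed by a family of disjoint paths in $G[N[A]]$ with no end in $A$. The vertices of $S(G)=N[V^\circ]$ with a neighbor in $B(G)$ are exactly those outside $V^\circ$, and any of them that is missed can be added as a one-vertex path. Hence $n-U(G)=\mu(V^\circ)$. Define
\[
w(A)=\sum_{X\subseteq A}(-1)^{|A\setminus X|}\mu(X^\circ).
\]
Then $|w(A)|\le|A|2^{|A|}\le4^{|A|}$, and inclusion-exclusion gives
\begin{equation}\label{expansion}
n-U(G)=\sum_{A\subseteq V}w(A).
\end{equation}

Only clusters contribute to this sum. To see this, note that an alternating sum over $X\subseteq A$ vanishes if its summand ignores some vertex of $A$, that is, does not depend on whether that vertex is in $X$. If $A$ is not admissible, then $\mu(X^\circ)$ ignores every vertex of $A\setminus A^\circ$. If $G[N[A]]$ is disconnected, split $A$ into nonempty parts $A_1,A_2$ with $N[A_1]$ and $N[A_2]$ disjoint and not joined by an edge. Then $\mu(X^\circ)=\mu((X\cap A_1)^\circ)+\mu((X\cap A_2)^\circ)$, and each term ignores a vertex of $A$.

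For a cluster $A$, the value $w(A)$ depends only on the pair $(G[N[A]],A)$. So define a \emph{$j$-pattern} to be a pair $(F,A)$, where $F$ is a connected graph and $A$ is an admissible set of $j$ vertices of $F$ with $N[A]=V(F)$. As $|V(F)|\le3j$, there are finitely many $j$-patterns up to isomorphism. Write $w(F,A)$ for the value of $w(A)$ in $F$, and $\aut(F,A)$ for the number of automorphisms of $F$ that preserve $A$. Summing over isomorphism classes of $j$-patterns, put
\begin{equation}\label{pj}
p_j(c)=\sum_{(F,A):\ F\text{ a tree}}\frac{w(F,A)}{\aut(F,A)}\,c^{|V(F)|-1}.
\end{equation}

\begin{lemma}\label{mean}
The series defining $f(c)$ converges absolutely, and $\E U(G)/n\to f(c)$ whenever $np\to c$.
\end{lemma}
\begin{proof}
The expected number of clusters with a given $j$-pattern $(F,A)$ is
\[
(1+o(1))\frac{n^{|V(F)|}p^{|E(F)|}}{\aut(F,A)}(1-p)^{jn}.
\]
After division by $n$, this tends to $c^{|V(F)|-1}e^{-jc}/\aut(F,A)$ if $F$ is a tree, and to zero otherwise. Thus for fixed $j$,
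\[
\frac1n\E\sum_{|A|=j}w(A)\to p_j(c)e^{-jc}.
\]
By Lemma \ref{clusters}, the left side is at most $(4e^{-c/30})^j$ in absolute value. Now apply dominated convergence to \eqref{expansion}.
\end{proof}

\subsection{Completing the proof}\label{finish}
Let $G^+$ be the union of $G$ and an independent copy of $G_{n,q}$. It is a binomial random graph whose edge probability is also $\approx c/n$. The variables $U$, $\Lambda$, $L$ lie in $[0,n]$, so inequalities that hold w.h.p.\ pass to their means with error $o(n)$. Lemma \ref{cover}, Lemma \ref{join} and \eqref{upper} give, in turn,
\[
\E U(G)-o(n)\le\E\Lambda(G)\le\E L(G^+)+o(n)\le\E U(G^+)+o(n).
\]
By Lemma \ref{mean}, both ends are $f(c)n+o(n)$. Therefore
\begin{equation}\label{meanLambda}
\E\Lambda(G_{n,p})=f(c)n+o(n)\qquad\text{whenever }np\to c.
\end{equation}

From now on $p=c/n$. Generate $G$ as the union of independent graphs $G^-=G_{n,(p-q)/(1-q)}$ and $G_{n,q}$. By Lemma \ref{join}, with probability $1-O(n^{-2})$,
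\begin{equation}\label{sandwich}
\Lambda(G^-)-7n/\ell\le L_{c,n}\le\Lambda(G)+k.
\end{equation}
Since \eqref{meanLambda} applies to both $G^-$ and $G$, we obtain
\begin{equation}\label{meanL}
\E L_{c,n}=f(c)n+o(n).
\end{equation}
So the nonnegative variable $\Lambda(G)+k-L_{c,n}$ has mean $o(n)$, and it is $o(n)$ w.h.p. Applying \eqref{upper} and Lemma \ref{cover} with $H=C_2$, we find that w.h.p.
\[
L_{c,n}\le U(C_2)\le\Lambda(G)+2k\tau=L_{c,n}+o(n).
\]
As $U(C_2)\ge(1-3\gamma)n$ by \eqref{big}, this says that $L_{c,n}\approx U(C_2)$.

It remains to see that the components of $\Gamma_L$ that are not trees have $o(n)$ vertices in all. By P3, those of order at most $k$ have at most $k\tau$ vertices. Every component of $\Gamma_L$ lies in a component of $G[S(G)]$, so those of order greater than $k$ have at most $\sum_{j>k/3}3jZ_j$ vertices. This has mean $o(n)$ by Lemma \ref{clusters}. Theorem \ref{th1} follows.\qed

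\section{Proof of Theorem \ref{limit}}
Lemma \ref{mean} gives the convergence of the series, and part (a) is \eqref{meanL}. For (b) we use the vertex exposure form of Azuma's inequality: if a graph parameter $Y$ changes by at most $k$ when the edges at one vertex are altered, then in a binomial random graph on $n$ vertices, $\Pr(|Y-\E Y|\ge t)\le2e^{-t^2/(2k^2n)}$. This applies to $\Lambda$, because $\Lambda(G-v)\le\Lambda(G)\le\Lambda(G-v)+k$. Taking $t=n^{2/3}$ and using \eqref{meanLambda}, we see that with probability $1-O(n^{-2})$ both $\Lambda(G^-)$ and $\Lambda(G)$ equal $f(c)n+o(n)$. By \eqref{sandwich}, so does $L_{c,n}$. The Borel--Cantelli lemma gives (b).

A longest path has between $L_{c,n}$ and $\Lambda(G)+k$ vertices, so (a) and (b) hold for it as well.\qed

\subsection{Proof of Corollary \ref{cor}}
By Cayley's formula, $|p_j(c)|\le4^j\sum_{s\le3j}2^ss^{s-2}c^{s-1}/s!\le(Cc^3)^j$ for an absolute constant $C$. So the terms of $f(c)$ with $j\ge4$ total $O(c^{12}e^{-4c})$. We examine the tree patterns with $j\le3$.

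If $A=\{x\}$, then $w=1$ when $x$ has degree at most one, and $w=0$ otherwise. Thus $p_1(c)=1+c$.

Let $A=\{x,y\}$. A leaf in $A$ is always missed. If neither vertex is a leaf, both can be covered: take two edges at each, including $xy$ if it is an edge. If only $x$ is a leaf, then $y$ can be covered unless it has degree two and is adjacent to $x$. So $w=0$ except when $F$ is a path $xyz$, where $w=1$. Thus $p_2(c)=c^2$.

Finally let $|A|=3$ and $|V(F)|\ge8$. In an admissible ordering, two vertices $x,z\in A$ each contribute three new vertices to $N[A]$. These form disjoint paths of length two centered at $x$ and $z$. The third vertex $y$ contributes at least two, so it has a neighbor $u$ on neither path. If $y$ is an end of one of the paths, add the edge $yu$. Otherwise $y$ is adjacent to neither $x$ nor $z$, and we add any two edges at $y$, unless $y$ is a leaf. This shows that, for $X\subseteq A$, $\mu(X^\circ)$ is one if $y$ is a leaf belonging to $X$, and zero otherwise. It therefore ignores $x$, and $w=0$. Hence $p_3$ has degree at most six, and the corollary follows from Theorem \ref{limit}.\qed

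\section{Summary and open problems}
For large $c$, the asymptotic length of the longest cycle follows from the cut condition \eqref{hall}, sprinkling, and the expansion \eqref{expansion}. The method gives an error of $o(n)$, as in \cite{AF}, and does not recover the exact identity of \cite{A}. We have not tried to optimize the constants, and the argument does not reach the small values of $c$ treated in \cite{A,BWY}. Since the limit exists for every $c$ \cite{BWY}, it would be interesting to find the range of $c$ in which it is given by the series of Theorem \ref{limit}. One may also ask for a recurrence for the polynomials \eqref{pj} that avoids listing trees.

\end{document}
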